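\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Thue--Morse--Kronecker sequences]{On the smallest possible discrepancy of Thue--Morse--Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For badly approximable $\alpha$, the discrepancy of the Kronecker sequence $(\{n\alpha\})$ satisfies the optimal bound $ND_N^*=\mathcal{O}(\log N)$. When $n$ is restricted to the integers with an even sum of binary digits, Aistleitner, Hofer and Larcher found the much larger order $N^{0.403\ldots}$ for almost all $\alpha$. It remained open whether a special choice of $\alpha$ can restore a small discrepancy. We prove that this is impossible: there is an absolute constant $c>0$ such that for \emph{every} real $\alpha$ one has $ND_N^*\geq N^c$ infinitely often. The same holds in every base and for every non-periodic congruence condition on a sum of digits. Consequently no Sobol', Faure or Niederreiter sequence in a prime base and of dimension at least two can be combined with a Kronecker sequence into a low-discrepancy sequence. The proof rests on a nearly optimal lower bound for the mass of lacunary trigonometric products on Bohr sets. We also give an explicit $\alpha$ whose discrepancy is smaller than the typical one by a power of $N$.
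\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

In what follows $s_2(n)$ is the sum of the binary digits of $n$, and $\tm(n)=(-1)^{s_2(n)}$ is the Thue--Morse sequence. The integers with $\tm(n)=1$, known as the \emph{evil numbers}, are listed as $(n_k)_{k\geq1}=(0,3,5,6,9,\dots)$. For real $\alpha$ one calls $(\{n_k\alpha\})_{k\geq1}$ a \emph{Thue--Morse--Kronecker sequence}. We ask how evenly such a sequence can be distributed when $\alpha$ is chosen as well as possible. The measure of quality is the \emph{star-discrepancy}
$$
D_N^*(x_1,\dots,x_N)=\sup_{0\leq a\leq1}\left|\frac{\#\{k\leq N:\ x_k<a\}}{N}-a\right| ;
$$
in higher dimensions the supremum runs over the boxes anchored at the origin.

For the full Kronecker sequence $(\{n\alpha\})$ the answer is classical (see~\cite{KN}). We have $ND_N^*=\mathcal{O}(\log N)$ for every badly approximable $\alpha$, and no sequence does better~\cite{Schmidt}. The bound $ND_N^*=\mathcal{O}(N^\ve)$ holds for almost all $\alpha$ and for all algebraic irrationals.

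The restriction to evil numbers arises in the theory of \emph{hybrid sequences}, where one tries to build new well-distributed sequences by placing known ones side by side. For Halton and Kronecker sequences this succeeds for almost all parameters~\cite{L13}. For digital sequences and Kronecker sequences, Larcher~\cite{L14} identified the Thue--Morse--Kronecker sequence as the first case to be understood. Aistleitner, Hofer and Larcher~\cite{AHL} then proved that
\begin{equation}\label{metric}
\limsup_{N\to\infty}\frac{\log\big(ND_N^*(\{n_1\alpha\},\dots,\{n_N\alpha\})\big)}{\log N}=0.403\ldots\qquad\text{for almost all }\alpha .
\end{equation}
They also showed that the largest value of this exponent among badly approximable $\alpha$ is $\log3/\log4$. Hofer and Puchhammer~\cite{HP} obtained results of both kinds for a family of related hybrid sequences.

This describes the typical case and the worst case, but not the best one. It is noted in~\cite{AHL} that no $\alpha$ with $ND_N^*=\mathcal{O}(N^\ve)$ is known, and two problems are posed there: to find a concrete $\alpha$ which is at least as good as a typical one, and to estimate the discrepancy for numbers such as $\sqrt2$. The lower bounds in~\cite{AHL,HP} come from one large value of a lacunary product such as $\prod_\ell|2\sin\pi2^\ell h\alpha|$. They therefore need information on the binary digits of $h\alpha$, which is not available for $\sqrt2$, $e$ or $\pi$.

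Our main result needs no information on $\alpha$. It shows that a polynomial loss can never be avoided.

\begin{theorem}\label{th:main}
There are absolute constants $c>0$ and $N_0$ such that for every real $\alpha$ and every $N\geq N_0$ we have
$$
\max_{M\leq N}MD_M^*(\{n_1\alpha\},\dots,\{n_M\alpha\})\geq N^c .
$$
In particular, for every $\alpha$ we have $ND_N^*\geq N^c$ for infinitely many $N$.
\end{theorem}

To our knowledge, the only lower bound previously available for all $\alpha$, or even for $\alpha=\sqrt2$, was the logarithmic one which holds for every sequence. Our constant $c$ is effectively computable, but extremely small.

Theorem~\ref{th:main} is a special case of a dichotomy for sums of digits in an arbitrary base.

\begin{theorem}\label{th:digit}
Let $b\geq2$, let $\Gamma$ be a finite abelian group, and let $\varphi:\Z_{\geq0}\to\Gamma$ satisfy $\varphi(bn+a)=\varphi(n)+\varphi(a)$ for $n\geq0$ and $0\leq a<b$. Let $\gamma$ be a value of $\varphi$, and let $m_1<m_2<\cdots$ be the solutions of $\varphi(m)=\gamma$. Unless $\varphi(n)=n\varphi(1)$ for all $n$, there are $c>0$ and $N_0$, depending only on $\varphi$, such that
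$$
\max_{M\leq N}MD_M^*(\{m_1\alpha\},\dots,\{m_M\alpha\})\geq N^c\qquad\text{for all $\alpha\in\R$ and $N\geq N_0$.}
$$
\end{theorem}

In the excluded case $(m_k)$ is an arithmetic progression, and $ND_N^*=\mathcal{O}(\log N)$ for every badly approximable $\alpha$. For hybrid sequences we obtain the following.

\begin{theorem}\label{th:hybrid}
Let $p$ be a prime, and let $(c_\ell)_{\ell\geq0}$ be a non-zero periodic sequence of residues modulo $p$. Let $(x_n)_{n\geq0}$ be a sequence in $[0,1)$ with $\lfloor px_n\rfloor\equiv\sum_\ell c_\ell a_\ell \pmod p$, where $a_0,a_1,\dots$ are the digits of $n$ in base $p$. Then there are $c>0$ and $N_0$ such that, for all $\alpha\in\R$ and $N\geq N_0$, the sequence $(x_n,\{n\alpha\})_{n\geq0}$ satisfies $\max_{M\leq N}MD_M^*\geq N^c$.
\end{theorem}

The Sobol', Faure and Niederreiter sequences in a prime base are built from pairwise coprime polynomials $P_j$, one for each coordinate (see~\cite{DP}). The first row of the $j$-th generating matrix is a non-zero linear recurrence with characteristic polynomial $P_j$, and so it is periodic when $P_j(0)\neq0$. In dimension at least two, some coordinate is therefore covered by Theorem~\ref{th:hybrid}. Hence \emph{no hybrid of such a sequence with a Kronecker sequence is a low-discrepancy sequence}. The theorem also covers the sequences of~\cite{HP}. The metric bounds proved there show that $c$ has to depend on $(c_\ell)$.

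Newman~\cite{Newman} discovered that the sum of $\tm$ along the multiples of $3$ grows like a power of $N$, and other progressions have been studied since (see~\cite{DS}). For Beatty sequences there are strong upper bounds on average over the slope~\cite{MS,Sp}. Our method gives lower bounds for individual slopes, among them $e$ and all algebraic irrationals greater than one.

\begin{theorem}\label{th:beatty}
There is an absolute constant $c>0$ with the following property. If $\vartheta>1$ has irrationality exponent $2$ and $\varrho\geq0$, then for all sufficiently large $N$ we have
$$
\max_{M\leq N}\Big|\sum_{0\leq n<M}\tm(\lfloor n\vartheta+\varrho\rfloor)\Big|\geq N^c .
$$
\end{theorem}

After Theorem~\ref{th:main} one might guess that the typical exponent~\eqref{metric} is also the smallest one. This is false. The next theorem solves the first of the two problems quoted above.

\begin{theorem}\label{th:example}
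Let $\alpha=2^{-1}+2^{-3}+2^{-8}+2^{-21}+\cdots$, where the exponents are the Fibonacci numbers of even index, and let $\omega=(3-\sqrt5)/2=0.3819\ldots$. Then
$$
0<\limsup_{N\to\infty}\frac{ND_N^*(\{n_1\alpha\},\dots,\{n_N\alpha\})}{N^{\omega}}<\infty .
$$
\end{theorem}

We now explain how lacunary products enter the proof of Theorem~\ref{th:main}. Write $\e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance to the nearest integer. Let $q<q'$ be consecutive convergent denominators of $\alpha$, and let $Y$ be a small power of $N$. The set
\begin{equation}\label{box}
\cB=\{d\in\Z:\ |d|\leq Yq',\ \|d\alpha\|\leq Y/q'\}
\end{equation}
has about $Y^2$ elements, and a sum of $\tm$ over a translate of $\cB$ is controlled by the discrepancy. As in Roth's work on arithmetic progressions~\cite{Roth}, we take the mean square over the translates. For the first $2^L$ terms of $\tm$ this leads to
$$
\int_0^1\Big|\sum_{d\in\cB}\e(dx)\Big|^2\ \prod_{\ell=0}^{L-1}2\sin^2(\pi2^\ell x)\,dx .
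$$
The first factor has size $Y^4$ on the \emph{Bohr set} where $\|qx\|$ and $\|q'x\|$ are at most $1/(100Y)$. If the lacunary product gives this set a mass close to its length, which is about $Y^{-2}$, then the discrepancy is nearly as large as $Y$.

The difficulty is that the product is close to a singular measure with very deep holes. For instance, the set where $\|2^jx\|\leq1/Y$ typically has mass smaller than any power of $1/Y$. We first choose $q,q'$ such that their small linear combinations have a large constant number of digit changes. This is too few for an asymptotic evaluation of the mass, but it gives a good \emph{upper} bound for all translates of the Bohr set. Concentration of measure turns the upper bound into a lower bound for two thirds of the translates. Applying this to two separate ranges of digits of $x$, we reach every translate.

The paper is organized as follows. In Section~\ref{sec:aux} we state several lemmas, together with the result on Bohr sets (Theorem~\ref{th:bohr}). The lemmas are proved in Section~\ref{sec:auxproofs}, and Theorem~\ref{th:bohr} in Section~\ref{sec:bohr}. Theorems~\ref{th:main}--\ref{th:beatty} are deduced in Section~\ref{sec:disc}, and Theorem~\ref{th:example} is proved in Section~\ref{sec:example}. Section~\ref{sec:open} contains two open problems.

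\section{Auxiliary results for continued fractions and lacunary products}\label{sec:aux}

For vectors, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the distance to $\Z^2$ in this norm. The letter $\bh$ always denotes an element of $\Z^2$, and $\T=\R/\Z$.

The first lemma is the only place where we have to say something about digits attached to $\alpha$. The gap argument in its proof resembles Stewart's argument for the digits of recurrence sequences~\cite{Stewart}, but it uses no transcendence theory.

\begin{lemma}\label{lem:cf}
For every integer $\nu\geq1$ there is an integer $T$ with the following property. Let $X\geq32$ be an integer, and assume that
\begin{equation}\label{dioph}
d\|d\alpha\|\geq1/X\qquad\text{for }1\leq d\leq X^T .
\end{equation}
Then there are a pair $\bq=(q,q')$ of consecutive convergent denominators of $\alpha$, with $X^\nu<q'\leq X^{T-2}$, and $\nu$ distinct integers $p\in[1,T]$, such that
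\begin{equation}\label{good}
\|\bh\cdot\bq/X^p\|\geq X^{-40}\qquad\text{for }0<|\bh|\leq2X .
\end{equation}
\end{lemma}

Now fix a base $b\geq2$. We call $f:\Z_{\geq0}\to\mathbb{C}$ \emph{admissible} if $|f|=1$, if $f(bn+a)=f(n)f(a)$ for $n\geq0$ and $0\leq a<b$, and if $f$ is not of the form $f(n)=\zeta^n$. The function $\tm$ is admissible in base $2$. For admissible $f$,
\begin{equation}\label{nondeg}
\text{there is no $\zeta$ with $f(a)=\zeta^a$ for all $0\leq a\leq b$.}
\end{equation}
Indeed, $f(b)=f(1)$ would give $\zeta^b=\zeta$, and then $f(n)=\zeta^n$ for all $n$.

We fix an admissible $f$, on which all constants may depend, and put
$$
g(x)=\frac1b\Big|\sum_{0\leq a<b}f(a)\e(ax)\Big|^2,\qquad
G_k(x)=\prod_{\ell=0}^{k-1}g(b^\ell x)=\frac1{b^k}\Big|\sum_{0\leq n<b^k}f(n)\e(nx)\Big|^2 .
$$
For $f=\tm$ we have $g(x)=2\sin^2\pi x$. For $y\in\R$ let
$$
\Omega_{k,y}=\{x\in\R:\ b^kx\equiv y \bmod 1\},\qquad \mu_k(x)=b^{-k}G_k(x).
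$$
By orthogonality, $\sum_{0\leq a<b}g((x+a)/b)=b$. Hence the weights $\mu_k$ form a probability distribution on $\Omega_{k,y}\cap[0,1)$. Under this distribution, $\{b^\ell x\}$ has the distribution $\mu_{k-\ell}$ on $\Omega_{k-\ell,y}\cap[0,1)$. The following facts are standard; part (a) is an estimate of Gelfond's type~\cite{Gelfond}.

\begin{lemma}\label{lem:basic}
There is $\theta\in(0,1/2)$ such that the following hold, uniformly in $k$ and $y$.
\begin{enumerate}
\item[(a)] $\sum_{n\in J}f(n)\ll|J|^{1-\theta}$ for every interval $J$ of non-negative integers.
\item[(b)] $\mu_k\{x:b^\ell x\in I\}\ll b^{-\theta j}$ for every arc $I\subset\T$ of length $b^{-j}$, if $\ell+j\leq k$.
\item[(c)] $\mu_k\{x:g(b^\ell x)\leq s\}\leq s$ for $\ell<k$ and $s>0$.
\item[(d)] For $0<s\leq1$, the set $\{g\leq s\}\subset\T$ is covered by $b$ arcs of length $\ll s^{1/(2b)}$.
\end{enumerate}
\end{lemma}

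From now on $u$ is a large integer, and
$$
X=b^u,\qquad w=43u,\qquad \tau=\exp(-\sqrt w).
$$
Thus $\tau=X^{-o(1)}$. The phrase ``for large $u$'' refers to a threshold which depends only on $f$ and on the small parameter in the statement.

A point $x$ is \emph{$k$-regular} if $g(b^\ell x)\geq\tau$ for $0\leq\ell<k$. A vector $\bb\in\R^2$ is \emph{$(\nu,k)$-separated} if there are $\nu$ integers $m\in[3w,k-2w]$, at mutual distances at least $5w$, such that
\begin{equation}\label{sep}
\|\bh\cdot\bb/b^m\|\geq X^{-40}=X^3b^{-w}\qquad\text{for }0<|\bh|\leq2X .
\end{equation}
Finally, fix a Schwartz function $\Phi\geq0$ on $\R^2$ with integral one and with $\widehat\Phi$ supported in $[-1,1]^2$. On $\T^2$ we use the non-negative kernel
$$
K(\bx)=\sum_{\bh}X^2\Phi(X(\bx+\bh))=\sum_{|\bh|\leq X}\widehat\Phi(\bh/X)\e(\bh\cdot\bx).
$$

The next lemma is the upper bound mentioned in the introduction. Its proof uses the recursion for correlations which goes back to Mahler~\cite{Mahler} (see also~\cite{BC}), and a splitting of the digits into windows as in Chung, Diaconis and Graham~\cite{CDG}.

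\begin{lemma}\label{lem:flat}
For every $\kappa>0$ there is $\nu$ such that the following holds for large $u$. If $\bb$ is $(\nu,k)$-separated, then for all $y$ and $\bx$ we have
$$
\sum_{x\in\Omega_{k,y}\cap[0,1)}\mu_k(x)K(\bx-x\bb)\leq\exp(\kappa w).
$$
\end{lemma}

We will have to change a few digits of $x$, in a way over which we have no control. Such a change may move $x$ into a hole of $G_k$. A sparse random perturbation repairs this.

\begin{lemma}\label{lem:noise}
For every $\eta>0$ there are $\kappa>0$ and an integer $r\geq1$ such that the following holds for large $u$. Let $k\leq w^2$, $3w\leq m\leq k-2w$ and $y\in\R$. Let $V$ be the set of sums $\sum_{m-w<i\leq m}v_ib^{-i}$ with integers $|v_i|<b$, at most $\kappa w$ of which are non-zero. Let
$$
z=\sum_{m-2w<i\leq m+w,\ r\mid i}z_ib^{-i},
$$
where the $z_i$ are independent and uniform on $\{0,1\}$. Then there is $\cX_0\subset\Omega_{k,y}\cap[0,1)$ with $\mu_k(\cX_0)\geq1/2$ such that for all $x\in\cX_0$ and $v\in V$ we have
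\begin{equation}\label{success}
x+v+z\ \text{is $k$-regular}\qquad\text{and}\qquad\mu_k(x+v+z)\geq X^{-\eta}\mu_k(x)
\end{equation}
with probability at least $0.9$.
\end{lemma}

Lemmas~\ref{lem:flat} and~\ref{lem:noise} together give a lower bound for most $\bx$.

\begin{lemma}\label{lem:most}
For every $\eta>0$ there is $\nu$ such that the following holds for large $u$. Let $k\leq w^2$ and $y\in\R$, and let $\bb$ be $(\nu,k)$-separated. Then there is a set $\cX\subset\Omega_{k,y}$ of $k$-regular points, of diameter at most $\tau^2$, such that
$$
F(\bx):=\sum_{x\in\cX}\mu_k(x)K(\bx-x\bb)\geq X^{-2\eta}
$$
on a subset of $\T^2$ of measure at least $2/3$.
\end{lemma}

From this we will obtain a lower bound without exceptions. It can be viewed as a counterpart, for lacunary products with zeros, of the reverse hypercontractive inequalities for product measures~\cite{MORSS}.

\begin{theorem}\label{th:bohr}
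For every $\ve\in(0,1)$ there is $\nu$ such that the following holds for large $u$. Let $L\leq w^2$, and let $\bq\in\Z^2$ be $(\nu,L)$-separated with $|\bq|\leq b^L/X$. Then for every $\bx\in\T^2$ we have
$$
\int_{\{x\in\T:\ \|x\bq-\bx\|\leq X^{\ve-1}\}}g(x)G_L(x)\,dx\geq X^{-2-\ve}.
$$
\end{theorem}

Averaging over $\bx$ shows that the exponent $2$ is best possible. Since $g\leq b$, the extra factor $g(x)$ only strengthens the statement; it is needed for Theorem~\ref{th:beatty}.

\section{Proofs of the lemmas from Section~\ref{sec:aux}}\label{sec:auxproofs}

\begin{proof}[Proof of Lemma~\ref{lem:cf}]
Put $n=2\nu$. Define $s_n,s_{n-1},\dots,s_1$ and then $t_0,\dots,t_n$ by
$$
s_i=2+n\sum_{i<j\leq n}(s_j+1),\qquad t_0=\nu+2,\qquad t_i=t_{i-1}+n(s_i+1).
$$
Thus $t_n=t_i+s_i-2$ for $1\leq i\leq n$. Let $T=t_n+12$.

For an integer ``time'' $t\in[t_0,T-3]$, let $\bq_t=(q,q')$ be the pair of consecutive convergent denominators with $q\leq X^t<q'$. It exists also for rational $\alpha$, by~\eqref{dioph}. Both $\|q\alpha\|$ and $\|q'\alpha\|$ are at most $1/q'$. So~\eqref{dioph} gives $q'\leq Xq$, and
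$$
X^{t-1}<q<q'\leq X^{t+1}.
$$
For $t'\geq t$ we have $\bq_{t'}=U\bq_t$ (as columns), where $U\in \mathrm{GL}_2(\Z)$ has non-negative entries. The row sums of $U$ are therefore at most $X^{t'-t+2}$.

The denominator of $\br\in\mathbb{Q}^2$ is the least $D\geq1$ with $D\br\in\Z^2$. Call an integer $p$ \emph{resonant at time $t$} if $\bq_t/X^p$ lies within $X^{-30}$ of a rational point with denominator at most $X^{10}$. The integer $t+12$ is not resonant at time $t$, because both coordinates of $\bq_t/X^{t+12}$ lie in $(X^{-13},X^{-11}]$.

\emph{Step 1. If at time $t$ the integer $p$ is not resonant while $p-1,\dots,p-s$ are resonant, then $p$ is not resonant at any time $t'\in[t,t+s-2]$.}

Let $\bg=\bq_t/X^p$. For $1\leq i\leq s$ let $\br_i$ be the rational point close to $X^i\bg$. Then $|X\br_i-\br_{i+1}|\leq2X^{-29}<X^{-20}$, which forces $\br_{i+1}=X\br_i$. Hence $\br=\br_1/X$ satisfies $|\bg-\br|\leq X^{-30-s}$. Its denominator is at most $X^{11}$, and it exceeds $X^{10}$ since $p$ is not resonant. The point $U\br$ has the same denominator, so its distance from every rational point with denominator at most $X^{10}$ is at least $X^{-21}$. As $|U\bg-U\br|\leq X^{-30}$, the claim follows.

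\emph{Step 2. At one of the times $t_1,\dots,t_n$, at least $n$ integers in $[1,T]$ are not resonant.}

Assume the contrary. The interval $(t_{i-1}+12,t_i+12]$ contains $n(s_i+1)$ integers. At time $t_i$ fewer than $n$ of them are non-resonant, and the last one is non-resonant. So it contains a non-resonant $p_i$ which is preceded by $s_i$ resonant integers. By Step 1, the distinct integers $p_1,\dots,p_n$ are all non-resonant at time $t_n$, a contradiction.

\emph{Step 3. If $p$ is not resonant at time $t\leq t_n$, then~\eqref{good} holds for $\bq_t$ or for $\bq_{t+5}$.}

Assume that~\eqref{good} fails for $\bq_t$ with the row vector $\bh$, and for $\bq_{t+5}=U\bq_t$ with $\bh'$. Let $H$ be the matrix with rows $\bh$ and $\bh'U$, which have norms at most $2X$ and $4X^8$. Then $\|H\bq_t/X^p\|<X^{-40}$. If $H$ were invertible, $\bq_t/X^p$ would lie within $6X^{-32}$ of a rational point with denominator at most $|\det H|\leq16X^9$, and $p$ would be resonant.

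So $\bh$ and $\bh'U$ are integer multiples of one primitive vector $\bh_0$, and both $\bh_0$ and $\bh_0U^{-1}$ have norm at most $2X$. The integer
$$
d=\bh_0\cdot\bq_t=(\bh_0U^{-1})\cdot\bq_{t+5}
$$
is not zero, since the coordinates of $\bq_t$ are coprime and larger than $2X$. The first expression gives $|d|\leq4X^{t+2}$, and the second gives $\|d\alpha\|\leq4X^{-t-4}$. This contradicts~\eqref{dioph}.

By Steps 2 and 3, one of two pairs $\bq_t$, $\bq_{t+5}$ satisfies~\eqref{good} for at least $\nu$ values of $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The equality $G_2(x)=b^2$ would mean that $f(n)=\e(-nx)$ for $n<b^2$, which~\eqref{nondeg} excludes. So $\max G_2<b^2$, and $G_j\ll b^{(1-2\theta)j}$ for some $\theta\in(0,1/2)$. The sum of $f$ over a $b$-adic interval of length $b^j$ has modulus $(b^jG_j(0))^{1/2}$, and (a) follows by splitting $J$ into such intervals.

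In (b) and (c) we may assume that $\ell=0$. Both follow from the identity $\mu_k(x)=b^{-j}G_j(x)\mu_{k-j}(b^jx)$. For (b) we use that multiplication by $b^j$ is at most two-to-one on $I$, and for (c) we take $j=1$. For (d), write $bg(x)=\prod_{i=1}^{b-1}|\e(x)-\zeta_i|^2$ with complex $\zeta_i$, and consider the smallest factor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
For $d\in\Z$ put
$$
\widehat\mu_k(d)=\sum_{x\in\Omega_{k,y}\cap[0,1)}\mu_k(x)\e(dx),\qquad M_k(d)=\max\big(|\widehat\mu_k(d)|,|\widehat\mu_k(d+1)|\big)\leq1 .
$$
Fix a Schwartz function $\chi\geq\one_{[0,1]}$ on $\R$ with $\widehat\chi$ supported in $(-1,1)$. For real $\lambda$, Poisson summation gives
$$
\sum_{x\in\Omega_{k,y}}\chi(x)\mu_k(x)\e(\lambda x)=\sum_{d\in\Z}\widehat\chi(d-\lambda)\widehat\mu_k(d)\ll M_k(\lfloor\lambda\rfloor).
$$
We insert the majorant $\chi$ and expand $K$. Thus the sum in the lemma is
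\begin{equation}\label{sumM}
\ll\sum_{|\bh|\leq X}M_k(d_\bh),\qquad d_\bh=\lfloor\bh\cdot\bb\rfloor .
\end{equation}

Let $1\leq R\leq k$ and $B=b^R$. We have $G_R(x)=\sum_ic(i)\e(-ix)$, where $c(i)$ is $B^{-1}$ times the sum of $f(n)\overline{f(n+i)}$ over $0\leq n,n+i<B$. Summing first over the $x$ with a given value of $Bx$ modulo one, we find
$$
\widehat\mu_k(Bd+j)=c(j)\widehat\mu_{k-R}(d)+c(j-B)\widehat\mu_{k-R}(d+1)\qquad(0\leq j\leq B).
$$
Since $|c(i)|\leq1-|i|/B$ for $|i|\leq B$, the numbers $\rho_j=|c(j)|+|c(j-B)|$ are at most one, and
\begin{equation}\label{rec}
M_k(Bd+j)\leq\max(\rho_j,\rho_{j+1})M_{k-R}(d)\qquad(0\leq j<B).
\end{equation}

We claim that $\rho_j<1$ if $R\geq4$ and $b^{R-3}\nmid j$. As $\rho_j=\rho_{B-j}$, we may assume that $j\leq B/2$. Write $j=b^sj'$ with $b\nmid j'$ and $s\leq R-4$. If $\rho_j=1$, then $f(n+j)/f(n)$ is constant for $0\leq n<B/2$. Taking $n=b^si$, we see that $f(i+j')/f(i)$ is constant for $0\leq i<b^3$. So $\psi(i)=f(i+1)/f(i)$ satisfies $\psi(i+j')=\psi(i)$ for $0\leq i<b^2$. Now take $i=ba+b-1$ with $0\leq a<b$. Then $\psi(i)=\psi(a)/f(b-1)$. On the other hand $\psi(i+j')$ does not depend on $a$, because the last digit of $i+j'$ is fixed and different from $b-1$. Hence $\psi(0)=\dots=\psi(b-1)$, contrary to~\eqref{nondeg}. This proves the claim.

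Choose $R\geq4$ with $(2b^3+1)^{1/R}\leq\exp(\kappa/2)$. By the claim there is $\rho\in(0,1)$ such that the factor in~\eqref{rec} is at most $\rho$, apart from $2b^3$ exceptional values of $j$. Choose $\nu$ with $B\rho^\nu\leq1$.

Let $m_1,\dots,m_\nu$ be the integers in~\eqref{sep}. Let $W_i(\bh)$ be the word formed by the digits of $d_\bh \bmod b^k$ in the positions $m_i-w,\dots,m_i-1$. It determines $\{\bh\cdot\bb/b^{m_i}\}$ up to an error less than $b^{-w}$. So, by~\eqref{sep}, each map $W_i$ is injective on $\{|\bh|\leq X\}$. Cut $\lfloor w/R\rfloor$ consecutive blocks of length $R$ out of $W_i(\bh)$, and let $e_i(\bh)$ be the number of non-exceptional ones. We apply~\eqref{rec} to these blocks, and its case $R=1$ to all other digits. This gives $M_k(d_\bh)\leq\prod_i\rho^{e_i(\bh)}$. By H\"older's inequality and injectivity, the sum in~\eqref{sumM} is at most
$$
\prod_{i=1}^\nu\Big(\sum_{|\bh|\leq X}\rho^{\nu e_i(\bh)}\Big)^{1/\nu}\leq B\,(2b^3+B\rho^\nu)^{w/R}\leq B\exp(\kappa w/2).
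$$
For large $u$ this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Put $\tilde g=\max(g,\tau)$ and $\Psi(x)=\sum_{\ell<k}\log\tilde g(b^\ell x)$. The function $\tilde g$ has Lipschitz constant $\mathcal{O}(1)$, and $\log(1+s)\leq s^\lambda/\lambda$ for $s\geq0$ and $0<\lambda\leq1$. Therefore
\begin{equation}\label{loss}
\Psi(x)-\Psi(x+a)\leq C_\lambda\sum_{\ell<k}\|b^\ell a\|^\lambda\,\tilde g(b^\ell(x+a))^{-\lambda}.
\end{equation}
If $a=\sum a_ib^{-i}$ with integers $|a_i|<b$, at most $S$ of which are non-zero, then
\begin{equation}\label{sparse}
\sum_{\ell\geq0}\|b^\ell a\|^\lambda\leq\sum_{i:\,a_i\neq0}\ \sum_{\ell<i}b^{\lambda(\ell+1-i)}\ll_\lambda S .
\end{equation}

\emph{Step 1: adding $z$.} Let $x$ be random with distribution $\mu_k$ and independent of $z$, and let $\lambda=\theta/(4b)$. For fixed $z$ and $\ell\leq k-w$, parts (b) and (d) of Lemma~\ref{lem:basic} give
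\begin{equation}\label{small1}
\mathbb{P}_x\big(g(b^\ell(x+z))\leq s\big)\ll s^{2\lambda}\qquad(\tau\leq s\leq1).
\end{equation}
Hence $\tilde g(b^\ell(x+z))^{-\lambda}$ has bounded expectation. For $\ell>k-w$ the number $b^\ell z$ is an integer. By~\eqref{sparse}, the right-hand side of~\eqref{loss} with $a=z$ has expectation $\ll w/r+1$. Also, by~\eqref{small1} and Lemma~\ref{lem:basic}(c), the probability that $g(b^\ell(x+z))<2\tau$ for some $\ell<k$ is $\ll w^2\tau^{2\lambda}=o(1)$. Since $\log X\asymp w$, we can fix $r$ such that for large $u$ the event
\begin{equation}\label{event}
\Psi(x+z)\geq\Psi(x)-\tfrac\eta2\log X,\qquad g(b^\ell(x+z))\geq2\tau\quad(0\leq\ell<k)
\end{equation}
has probability at least $0.99$. Let $\cX_0$ be the set of $x$ for which its conditional probability is at least $0.98$. Then $\mu_k(\cX_0)\geq1/2$ by Markov's inequality.

\emph{Step 2: adding $v$.} Now $x\in\cX_0$ and $v\in V$ are fixed, and only $z$ is random. Put $x'=x+v+z$. Let $m-2w\leq\ell<m$ and $j\leq w$. An arc of length $b^{-j}$ meets at most two $b$-adic intervals of this length. Prescribing such an interval for $\{b^\ell z\}$ fixes at least $j/r-1$ of the $z_i$. So $b^\ell x'$ falls into a given arc of length $b^{-j}$ with probability at most $4\cdot2^{-j/r}$. By Lemma~\ref{lem:basic}(d) there is $\lambda'\in(0,1)$, depending on $r$, such that
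\begin{equation}\label{small2}
\mathbb{P}_z\big(g(b^\ell x')\leq s\big)\ll_r s^{2\lambda'}\qquad(\tau\leq s\leq1,\quad m-2w\leq\ell<m).
\end{equation}
For all other $\ell$ we have $\|b^\ell v\|\leq b^{-w}$, because $|v|<b^{w-m}$ and $b^mv\in\Z$.

We apply~\eqref{loss} with $x+z$, $v$, $\lambda'$ in place of $x$, $a$, $\lambda$. By~\eqref{sparse} and~\eqref{small2}, its right-hand side has expectation $\ll_r\kappa w+k(b^{-w}/\tau)^{\lambda'}=\kappa w+o(1)$. If $\kappa$ is small enough, then $\Psi(x')\geq\Psi(x+z)-\frac\eta2\log X$ with probability at least $0.99$.

By~\eqref{small2}, with probability $1-o(1)$ we have $g(b^\ell x')\geq\tau$ for all $\ell\in[m-2w,m)$. For the other $\ell<k$, the event~\eqref{event} implies $g(b^\ell x')\geq2\tau-\mathcal{O}(b^{-w})\geq\tau$. Altogether, with probability at least $0.9$ the point $x'$ is $k$-regular and
$$
G_k(x')=\exp\Psi(x')\geq X^{-\eta}\exp\Psi(x)\geq X^{-\eta}G_k(x).
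$$
This is~\eqref{success}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:most}]
Take $\kappa$ and $r$ from Lemma~\ref{lem:noise}, and take $\nu$ from Lemma~\ref{lem:flat} for the parameter $\kappa^2/5$. Let $m$ be one of the integers in~\eqref{sep}, and let $V$, $z$, $\cX_0$ be as in Lemma~\ref{lem:noise}. By the pigeonhole principle there is $\cX_1\subset\cX_0$ of diameter at most $\tau^2/2$ and of mass $\sigma\geq\tau^2/6$. Put
$$
F_1(\bx)=\sum_{x\in\cX_1}\mu_k(x)K(\bx-x\bb),\qquad E=\{\bx\in\T^2:\ F_1(\bx)\geq\sigma/4\}.
$$
Then $0\leq F_1\leq\exp(\kappa^2w/5)$ by Lemma~\ref{lem:flat}.

We first show that $E'=\bigcup_{v\in V}(E+v\bb)$ has measure at least $0.9$. The function $F_1$ is a trigonometric polynomial with frequencies $|\bh|\leq X$. Its mean is $\sigma$, and all its coefficients have modulus at most $\sigma$. Put $\bg=\bb/b^m$ and fix $\bx_0\in\T^2$. Summing geometric series and using~\eqref{sep}, we get
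$$
b^{-w}\sum_{0\leq a<b^w}F_1(\bx_0+a\bg)=\sigma\big(1+\mathcal{O}(X^2\cdot X^{-3})\big)\geq\sigma/2 .
$$
So the set $A=\{0\leq a<b^w:\bx_0+a\bg\in E\}$ has density at least $\frac\sigma4\exp(-\kappa^2w/5)$, which exceeds $\exp(-\kappa^2w/2)$.

Let $D(a)$ be the least number of digits of $a$ which have to be changed to reach $A$. Changing one of the $w$ digits of $a$ changes $D$ by at most one. By McDiarmid's inequality~\cite{McD}, for uniform $a$ each of the events $\pm(D-\mathbb{E}D)\geq\kappa w/2$ has probability at most $\exp(-\kappa^2w/2)$. As $D$ vanishes on $A$, this forces $\mathbb{E}D<\kappa w/2$. Hence $D(a)\leq\kappa w$ for at least nine tenths of all $a$. For such $a$ there is $a'\in A$ with $(a-a')/b^m\in V$, and so $\bx_0+a\bg\in E'$. Integrating over $\bx_0$ shows that $E'$ has measure at least $0.9$.

Let $\cX$ consist of all $k$-regular points of $\Omega_{k,y}$ within distance $2b^{-w}$ of $\cX_1$. Its diameter is at most $\tau^2$. For $x\in\cX_1$ and $v\in V$, the point $x+v+z$ belongs to $\cX$ whenever it is $k$-regular.

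Fix $\bx\in E'$, and choose $v\in V$ with $\bx-v\bb\in E$. The weights $\mu_k(x)K(\bx-(x+v)\bb)$, $x\in\cX_1$, add up to at least $\sigma/4$. By Lemma~\ref{lem:noise} and Markov's inequality, with probability at least $0.8$ the points $x$ satisfying~\eqref{success} carry at least half of the total weight. In this case
$$
F(\bx+z\bb)\geq X^{-\eta}\sigma/8\geq X^{-2\eta}.
$$
By Fubini's theorem there is one value of $z$ for which this inequality holds on a set of $\bx$ of measure at least $0.8\cdot0.9>2/3$. Translation by $z\bb$ preserves the measure, so the lemma follows.
\end{proof}

\section{Lacunary products on Bohr sets: Proof of Theorem~\ref{th:bohr}}\label{sec:bohr}

Let $\eta=\ve/5$, let $\nu_0$ be the number given by Lemma~\ref{lem:most}, and put $\nu=2\nu_0$. Let $m_1<\dots<m_\nu$ be the integers in~\eqref{sep} for $\bq$, and set
$$
k=m_{\nu_0}+2w,\qquad k'=L-k,\qquad\bb=\bq/b^k .
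$$
Then $\bq$ is $(\nu_0,k)$-separated. The integers $m_i-k$ with $i>\nu_0$ show that $\bb$ is $(\nu_0,k')$-separated.

We apply Lemma~\ref{lem:most} to $\bb$ and $\Omega_{k',0}$, and obtain a set $\cX'$ and a function $F'$. We pick any $y\in\cX'$ and apply the lemma again, to $\bq$ and $\Omega_{k,y}$. This gives $\cX$ and $F$. Two subsets of $\T^2$ of measure at least $2/3$ intersect in measure at least $1/3$. So the convolution $F*F'$ is at least $X^{-4\eta}/3$ \emph{everywhere}. At the point $\bx+y\bb$ this says that
$$
\sum_{x\in\cX}\sum_{x'\in\cX'}\mu_k(x)\mu_{k'}(x')\,(K*K)(\bx-x^*\bq)\geq\tfrac13X^{-4\eta},\qquad\text{where }x^*=x+\frac{x'-y}{b^k}.
$$
The weights $\mu_k(x)\mu_{k'}(x')$ add up to at most one. Put $\delta=X^{\ve-1}$. Since $\Phi*\Phi$ is a Schwartz function, $K*K\ll X^2$ everywhere, and $K*K\ll_\ve X^{-1}$ at distance more than $\delta/2$ from $\Z^2$. As $4\eta<1$, we conclude that
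\begin{equation}\label{pairs}
\sum_{(x,x'):\ \|x^*\bq-\bx\|\leq\delta/2}\mu_k(x)\mu_{k'}(x')\gg X^{-2-4\eta}.
\end{equation}

It remains to compare these weights with $G_L$. If $x$ is $k$-regular and $|s|\leq2\tau^2b^{-k}$, then $g(b^\ell(x+s))\geq g(b^\ell x)(1-\mathcal{O}(\tau b^{\ell-k}))$ for $\ell<k$. Hence
\begin{equation}\label{stable}
G_k(x+s)\geq G_k(x)/2\qquad\text{and}\qquad g(x+s)\geq\tau/2 .
\end{equation}
The same holds with $k'$ in place of $k$.

We have $b^kx^*\equiv x'$ modulo one, and both $\cX$ and $\cX'$ have diameter less than one. So the points $x^*$ are multiples of $b^{-L}$ which are distinct modulo one. The arcs $[x^*,x^*+\tau^2b^{-L})$ are therefore disjoint. Let $x^*+s$ be a point of such an arc. It is within $2\tau^2b^{-k}$ of $x$, and $b^ks\leq\tau^2b^{-k'}$. By~\eqref{stable} we have $g(x^*+s)\geq\tau/2$ and
$$
G_L(x^*+s)=G_k(x^*+s)\,G_{k'}(x'+b^ks)\geq\tfrac14b^L\mu_k(x)\mu_{k'}(x').
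$$
Moreover $|s\bq|\leq1/X\leq\delta/2$. So the arcs which belong to the pairs in~\eqref{pairs} lie in the domain of integration. Their contribution is $\gg\tau^3X^{-2-4\eta}$, and for large $u$ this exceeds $X^{-2-\ve}$. \qed

\section{Lower bounds for the discrepancy: Proofs of Theorems~\ref{th:main}--\ref{th:beatty}}\label{sec:disc}

For any function $a:\Z_{\geq0}\to\mathbb{C}$ we write
$$
\Delta_N(a)=\sup_{J,I}\Big|\sum_{n\in J}a(n)\big(\one_I(n\alpha)-|I|\big)\Big|,
$$
where $J$ runs through the intervals of integers in $[0,N)$ and $I$ through the arcs of $\T$. We denote by $f_L$ the function on $\Z$ which equals $f$ on $[0,b^L)$ and vanishes elsewhere.

\begin{lemma}\label{lem:box}
For every admissible $f$ there is $T$ such that the following holds for large $u$, with $L=(T+86)u$. If $\alpha$ satisfies~\eqref{dioph}, then $\Delta_{b^L}(f)\geq X^{1/2}$. In the case $b=2$, $f=\tm$, there are moreover an interval $J\subset\Z$ and an arc $I$ with
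\begin{equation}\label{grad}
\Big|\sum_{n\in J}\big(\tm_L(n)-\tm_L(n-1)\big)\one_I(n\alpha)\Big|\geq X^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu$ from Theorem~\ref{th:bohr} for $\ve=1/10$, and apply Lemma~\ref{lem:cf} with the integer $\max(215\nu,\lceil2/\theta\rceil)$. We obtain $T$, a pair $\bq=(q,q')$ with $X^{2/\theta}<q'\leq X^{T-2}$, and at least $215\nu$ integers $p$. We keep every $215$th of them and put $m=pu$. Since $5w=215u$ and $L-2w=Tu$, this shows that $\bq$ is $(\nu,L)$-separated.

Let $Y=X^{0.9}/100$, and define $\cB$ by~\eqref{box}. The two convergents give a basis $(q,\delta)$, $(q',\delta')$ of the unimodular lattice $\{(d,d\alpha-j):d,j\in\Z\}$, with $|\delta|,|\delta'|\leq1/q'$. By Cramer's rule, every $d\in\cB$ has the form $\bh\cdot\bq$ with $|\bh|\leq2Y$. Conversely, the numbers $\bh\cdot\bq$ with $|\bh|\leq Y/2$ are distinct elements of $\cB$. So $\#\cB\gg Y^2$. If $\|x\bq\|\leq X^{-0.9}$, then $\|dx\|\leq0.04$ for all $d\in\cB$, and hence $|\sum_{d\in\cB}\e(dx)|\gg Y^2$.

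Let $a(n)$ be $f_L(n)$ or, for the second claim, $\tm_L(n)-\tm_L(n-1)$. Then $|\sum_na(n)\e(nx)|^2$ equals $b^LG_L(x)$ or $2b^Lg(x)G_L(x)$, respectively. In both cases it is $\gg b^Lg(x)G_L(x)$. Parseval's identity and Theorem~\ref{th:bohr} with $\bx=0$ yield
$$
\sum_{j\in\Z}\Big|\sum_{d\in\cB}a(j-d)\Big|^2\gg b^LY^4X^{-2.1}\gg b^LX^{3/2}.
$$
At most $4b^L$ values of $j$ contribute, so one of the inner sums has modulus $\gg X^{3/4}$. This sum is $\sum_{n\in J}a(n)\one_I(n\alpha)$, where $J=[j-Yq',j+Yq']$ and $I$ is the arc of length $2Y/q'$ centered at $j\alpha$. This proves~\eqref{grad}. It also proves the first claim, since Lemma~\ref{lem:basic}(a) gives
$$
|I|\,\Big|\sum_{n\in J}f_L(n)\Big|\ll\frac{Y}{q'}(Yq')^{1-\theta}\leq X^2(q')^{-\theta}\leq1 .
$$
The lemma is proved.
\end{proof}

\begin{lemma}\label{lem:all}
For every admissible $f$ there are $c>0$ and $N_0$ such that $\Delta_N(f)+\Delta_N(1)\geq N^c$ for all real $\alpha$ and all $N\geq N_0$.
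\end{lemma}

\begin{proof}
Let $T$ be as in Lemma~\ref{lem:box}, and let $u$ be maximal with $X^{T+86}\leq N$. If~\eqref{dioph} holds, then $\Delta_N(f)\geq X^{1/2}$. Otherwise $d\|d\alpha\|<1/X$ for some $d\leq X^T$. In this case every $n\alpha$ with $0\leq n<dX/4$ is at distance less than $1/(4d)$ from a multiple of $1/d$. These points miss the arc $[\frac1{4d},\frac3{4d}]$, and so $\Delta_N(1)\geq X/8$. Since $N\leq X^{2(T+86)}$, we may take $c=1/(4T+344)$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:digit}]
Theorem~\ref{th:main} is the case $\varphi=s_2 \bmod 2$, $\gamma=0$ of Theorem~\ref{th:digit}. To prove the latter, choose $n$ with $\varphi(n)\neq n\varphi(1)$, and a character $\chi$ of $\Gamma$ which separates these two elements. Then $f=\chi\circ\varphi$ is admissible.

Let $S$ be the maximum in Theorem~\ref{th:digit}. Then $\Delta_N(\one_{\{\varphi=\gamma\}})\leq4S$. Concatenating digits shows that the set of values of $\varphi$ is closed under addition, so it is a subgroup of $\Gamma$. Choose $A$ such that every value is taken on $[0,A)$, and let $L$ be maximal with $Ab^L\leq N$. For a value $\gamma'$, choose $a<A$ with $\varphi(a)=\gamma-\gamma'$. For $n<b^L$ we have $\varphi(n)=\gamma'$ if and only if $\varphi(ab^L+n)=\gamma$. The shift by $ab^L$ only rotates the arcs. Thus $\Delta_{b^L}(\one_{\{\varphi=\gamma'\}})\leq4S$ for every $\gamma'$, and
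$$
\Delta_{b^L}(f)+\Delta_{b^L}(1)\leq8|\Gamma|S .
$$
As $b^L\gg N$, the theorem follows from Lemma~\ref{lem:all}, with a slightly smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hybrid}]
Let $r$ be a period of $(c_\ell)$, let $b=p^r$, and put $f(n)=\e(\lfloor px_n\rfloor/p)$. Then $f(bn+a)=f(n)f(a)$ for $0\leq a<b$. If $f(n)=\zeta^n$, then $\zeta^p=1$ and $\zeta=f(1)=f(b)=\zeta^b=1$. This is impossible, as $(c_\ell)$ is not zero. So $f$ is admissible.

Let $S=\max_{M\leq N}MD_M^*$ and $0\leq a<p$. Counting the points in $[\frac ap,\frac{a+1}p)\times I$ and in $[\frac ap,\frac{a+1}p)\times[0,1)$ shows that $\Delta_N(\one_{\{\lfloor px_n\rfloor=a\}})\ll S$. Hence $\Delta_N(f)+\Delta_N(1)\ll S$, and Lemma~\ref{lem:all} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beatty}]
The number $\alpha=1/\vartheta$ has irrationality exponent $2$, so it satisfies~\eqref{dioph} for all large $X$. Take $T$ from Lemma~\ref{lem:box} for $f=\tm$, and let $u$ be maximal with $2^{5L}\leq N$. Let $S$ be the maximum in the theorem. The constants below may depend on $\vartheta$ and $\varrho$.

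An integer $m$ has the form $\lfloor n\vartheta+\varrho\rfloor$ with $n\in\Z$ exactly when $m\alpha$ lies in the arc $I_0=(\varrho\alpha-\alpha,\varrho\alpha]$. Therefore
\begin{equation}\label{beattyarc}
\Big|\sum_{m\in J}\tm(m)\one_{I_0}(m\alpha)\Big|\leq2S+\mathcal{O}(1)
\end{equation}
for all intervals $J\subset[0,N)$.

We claim that for $J\subset[0,2^L)$ the bound~\eqref{beattyarc} holds for every translate of $I_0$. Shifting $J$ by $a2^L$ with $0\leq a<2^{4L}$ gives it for the translates by $-a2^L\alpha$. By Dirichlet's theorem, $2^L\alpha$ is within $2^{-4L}/h$ of a reduced fraction with denominator $h\leq2^{4L}$. The irrationality exponent forces $h\geq2^{5L/2}$ for large $L$. So the points $a2^L\alpha$ are $2^{-2L}$-dense in $\T$. For the same reason, the points $m\alpha$ with $0\leq m<2^L$ are more than $2^{-2L}$ apart. Moving an arc by $2^{-2L}$ thus changes the sum by $\mathcal{O}(1)$, and the claim follows.

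For an arc $I=(y,y']$ we have
$$
\one_I(x)-\one_I(x+\alpha)=\one_{(y'-\alpha,y']}(x)-\one_{(y-\alpha,y]}(x),
$$
and both arcs on the right are translates of $I_0$. After a shift of the summation index, it follows that the left-hand side of~\eqref{grad} is at most $4S+\mathcal{O}(1)$. Hence $S\gg X^{1/2}$. Since $N\leq X^{10(T+86)}$, the theorem is proved.
\end{proof}

\section{A concrete example: Proof of Theorem~\ref{th:example}}\label{sec:example}

Write $\alpha=\sum_{k\geq1}1/Q_k$ with $Q_k=2^{F_{2k}}$, where $F_j$ is the $j$-th Fibonacci number, and put $R_k=Q_{k+1}/Q_k$. We have $F_{2k}=\omega F_{2k+2}+\mathcal{O}(1)$ and $(1-\omega)^2=\omega$. Hence
\begin{equation}\label{sizes}
R_k\asymp Q_{k+1}^{1-\omega},\qquad Q_k\asymp Q_{k+1}^{\omega}\asymp R_k^{1-\omega}.
\end{equation}
Let $k$ be large. Then $\alpha=a/Q_k+\delta$, where $a$ is odd and $1<\delta Q_{k+1}<2$. Note also that $n_1,\dots,n_N$ are exactly the evil numbers in $[0,2N)$.

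\emph{Part 1: upper bound.} Let $Q_k\leq N\leq Q_{k+1}$, and let $J\subset[0,N)$ be an interval. The fraction $a/Q_k$ is a convergent of $\alpha$, and the next convergent has a denominator $Q'\asymp R_k$. On a block of integers whose length is a convergent denominator, the sum of $\one_I(n\alpha)-|I|$ is $\mathcal{O}(1)$ (see~\cite[Chapter 2, \S3]{KN}). We cut $J$ into blocks of length $Q'$, then blocks of length $Q_k$, and a remainder. This gives
$$
\Delta_N(1)\ll\frac N{R_k}+\frac{\min(N,R_k)}{Q_k}+\Delta_{Q_k}(1).
$$

For $\Delta_N(\tm)$ we cut $J$ into an interval $J_0=[2j_1Q_k,2j_2Q_k)$ and at most four pieces, each contained in an interval $[jQ_k,(j+1)Q_k)$. Each piece contributes at most $\Delta_{Q_k}(\tm)$. The sum of $\tm$ over $J_0$ is zero, so it remains to bound $\sum_{n\in J_0}\tm(n)\one_I(n\alpha)$.

Write $n=i+jQ_k$ with $0\leq i<Q_k$. Then $\tm(n)=\tm(i)\tm(j)$ and $n\alpha\equiv ia/Q_k+n\delta$. For fixed $i$, this number increases with $j$ and stays in the interval $[ia/Q_k,\,ia/Q_k+N\delta]$, of length less than $2$. So the $j$ with $n\alpha\in I$ form $\mathcal{O}(1)$ intervals. As $\tm$ has bounded partial sums, each $i$ contributes $\mathcal{O}(1)$. The contribution is zero unless the interval contains an endpoint of $I$ modulo one. Since $a$ is odd, this happens for $\ll1+N\delta Q_k$ values of $i$. Thus
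$$
\Delta_N(\tm)\ll1+\frac N{R_k}+\Delta_{Q_k}(\tm).
$$

By~\eqref{sizes}, the quantity $\Delta_N=\Delta_N(1)+\Delta_N(\tm)$ therefore satisfies
$$
\Delta_N\ll N^\omega+\Delta_{Q_k}\qquad(Q_k\leq N\leq Q_{k+1}).
$$
Taking $N=Q_{k+1}$ and using the trivial bound $\Delta_{Q_k}\leq2Q_k$, we get $\Delta_{Q_{k+1}}\ll Q_{k+1}^\omega$ for all $k$. Inserting this again gives $\Delta_N\ll N^\omega$ for all $N$. The indicator of the evil numbers is $(1+\tm)/2$, so $ND_N^*\leq\Delta_{2N}\ll N^\omega$.

\emph{Part 2: lower bound.} Let $N=R_k/16$. For $0\leq n<2N$ we have $0\leq n\delta<1/(4Q_k)$. So the first $N$ points of the sequence miss $[\frac1{4Q_k},\frac3{4Q_k}]$. By~\eqref{sizes} we obtain $ND_N^*\geq N/(4Q_k)\gg N^\omega$. \qed

\section{Two open problems}\label{sec:open}

Let $c(\alpha)$ denote the limit superior in~\eqref{metric}. Theorems~\ref{th:main} and~\ref{th:example} show that
$$
0<\inf_\alpha c(\alpha)\leq\frac{3-\sqrt5}2 .
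$$
The first problem is to find this infimum. We see no reason to expect that our example is optimal. For algebraic irrationals it is natural to expect the typical value $0.403\ldots$, and our lower bound is far from it.

The second problem is to extend Theorem~\ref{th:digit} to every automatic set whose indicator function is not almost periodic. The lacunary product then becomes a product of matrices. Lemma~\ref{lem:cf} is unaffected, but Lemma~\ref{lem:noise} and the gluing of the two ranges of digits in Section~\ref{sec:bohr} use that the factors are scalars.

\begin{thebibliography}{99}

\bibitem{AHL} C. Aistleitner, R. Hofer and G. Larcher, \emph{On parametric Thue--Morse sequences and lacunary trigonometric products}, arXiv:1502.06738; published as \emph{On evil Kronecker sequences and lacunary trigonometric products}, Ann. Inst. Fourier 67 (2017).

\bibitem{BC} M. Baake and M. Coons, \emph{Correlations of the Thue--Morse sequence}, Indag. Math. 35 (2024).

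\bibitem{CDG} F. R. K. Chung, P. Diaconis and R. L. Graham, \emph{Random walks arising in random number generation}, Ann. Probab. 15 (1987).

\bibitem{DP} J. Dick and F. Pillichshammer, \emph{Digital Nets and Sequences}, Cambridge University Press, 2010.

\bibitem{DS} M. Drmota and M. Ska{\l}ba, \emph{Rarified sums of the Thue--Morse sequence}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Gelfond} A. O. Gelfond, \emph{Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees}, Acta Arith. 13 (1968).

\bibitem{HP} R. Hofer and F. Puchhammer, \emph{Sharp general and metric bounds for the star discrepancy of perturbed Halton--Kronecker sequences}, arXiv:1611.01288.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{L13} G. Larcher, \emph{Probabilistic Diophantine approximation and the distribution of Halton--Kronecker sequences}, J. Complexity 29 (2013).

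\bibitem{L14} G. Larcher, \emph{Discrepancy estimates for sequences: new results and open problems}, arXiv:1407.2380.

\bibitem{Mahler} K. Mahler, \emph{On the translation properties of a simple class of arithmetical functions}, J. Math. and Phys. 6 (1927).

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics 1989, Cambridge University Press, 1989.

\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif and B. Sudakov, \emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. 154 (2006).

\bibitem{MS} C. M\"ullner and L. Spiegelhofer, \emph{Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences, II}, Israel J. Math. 220 (2017).

\bibitem{Newman} D. J. Newman, \emph{On the number of binary digits in a multiple of three}, Proc. Amer. Math. Soc. 21 (1969).

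\bibitem{Roth} K. F. Roth, \emph{Remark concerning integer sequences}, Acta Arith. 9 (1964).

\bibitem{Schmidt} W. M. Schmidt, \emph{Irregularities of distribution, VII}, Acta Arith. 21 (1972).

\bibitem{Sp} L. Spiegelhofer, \emph{The level of distribution of the Thue--Morse sequence}, Compos. Math. 156 (2020).

\bibitem{Stewart} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980).

\end{thebibliography}

\end{document}
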